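\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Branch}{Branch}
\DeclareMathOperator{\PC}{PC}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\spz}{\rightsquigarrow}

\title[PCF all the way down: multiplicities and wild ramification]
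{PCF all the way down: multiplicities, preimage trees and wild ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a tame post-critically finite self-map of a variety, in any
characteristic, induces a post-critically finite map on every periodic
subvariety. On a smooth variety the postcritical set of the induced map lies
where the multiplicity of the ambient postcritical divisor jumps. On projective
space this gives a sharp degree bound. Without tameness nothing is inherited: in
characteristic $p$, every endomorphism of $\PP^n$ of degree at least $p$ is the
restriction of a separable post-critically finite endomorphism of a larger
projective space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f\colon X\to X$ be a finite surjective self-map of a variety over a perfect
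field. The union $\PC(f)$ of the branch loci of the iterates of $f$ is a
countable union of prime divisors, and $f$ is \emph{post-critically finite}
(PCF) if there are only finitely many of them.

Dupuy, Levy, Tucker and Wang \cite[Theorem~1.1]{DLTW} proved that in
characteristic zero this property passes to the return map on every periodic
prime divisor. They deduced that PCF maps are \emph{PCF all the way down}. We
ask what happens in arbitrary codimension and characteristic, and where the
postcritical set of the return map lies.

\begin{theorem}\label{thm:A}
Let $X$ be a variety over a perfect field and let $f\colon X\to X$ be a finite
surjective PCF morphism. Let $A\subseteq X$ be a subvariety of codimension $c$
with $f^{r+s}(A)=f^r(A)$, where $r\geq0$ and $s\geq1$. If $f$ is tame in
codimension $c$, then $f^s|_{f^r(A)}$ is PCF.
\end{theorem}

Tameness in codimension $c$ means tameness at the divisorial valuations whose
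centre on $X$ has codimension $c$ (Definition~\ref{def:tame}). For $c=1$ it is
the usual condition along divisors. It holds automatically in characteristic
zero, and in characteristic $p$ when $p$ exceeds the degree of the field
extension defined by $f$.

On a smooth variety a single numerical invariant controls every return map. The
next theorem appears to be new even for endomorphisms of $\PP^N(\mathbb C)$.

\begin{theorem}\label{thm:B}
In the setting of Theorem~\ref{thm:A}, suppose that $X$ is smooth. Put
$B=f^r(A)$, and let $D=\PC(f)$ with its reduced structure. Then
\[
\PC(f^s|_B)\subseteq\{x\in B:\ \mult_xD>\mult_BD\}.
\]
If $X=\PP^N$, then
\[
\deg\PC(f^s|_B)\leq(\deg D-\mult_BD)\deg B .
\]
\end{theorem}

Here $\mult_B$ is the multiplicity at the generic point of $B$. The bound does
not depend on the period, on the degree of $f$, or on the singularities of $B$.
Both assertions are equalities for power maps and coordinate subspaces, in every
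codimension (Example~\ref{ex:power}).

On a normal variety one invariant filtration serves all subvarieties at once,
and its existence characterizes PCF maps. Write $n_{f^m}(x)$ for the number of
geometric points of $f^{-m}(x)$. These points, for all $m\geq 0$, form the
\emph{preimage tree} of $x$.

\begin{theorem}\label{thm:C}
Let $f$ be a finite surjective self-map of a normal variety $X$ of dimension
$N$, tame in every codimension. The following are equivalent.
\begin{enumerate}
\item $f$ is PCF.
\item The preimage trees of the closed points of $X$ fall into finitely many
isomorphism classes.
\item There are closed sets
$X=X_0\supseteq X_1\supseteq\dots\supseteq X_{N+1}=\emptyset$, each nowhere
dense in the one before, such that $f(X_i)\subseteq X_i$ and every $n_{f^m}$ is
locally constant on $X_i\smallsetminus X_{i+1}$.
\end{enumerate}
In that case, if $B$ is a subvariety with $f^s(B)=B$, $B\subseteq X_i$ and
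$B\not\subseteq X_{i+1}$, then $\PC(f^s|_B)\subseteq B\cap X_{i+1}$.
\end{theorem}

One would like to drop the tameness hypothesis. This is impossible already for a
line in $\PP^2$ (Example~\ref{ex:wild}). In fact the restrictions of wildly
ramified PCF maps are arbitrary.

\begin{theorem}\label{thm:D}
Let $k$ be algebraically closed of characteristic $p>0$, and let $g$ be any
endomorphism of $\PP^n$ given by forms of degree $d\geq p$. For $N=2n+1$ or
$N=2n+2$ there is a separable PCF endomorphism $f$ of $\PP^N$, given by forms of
degree $d$, which restricts to $g$ on an invariant linear subspace. The divisor
$\PC(f)$ is a union of coordinate hyperplanes.
\end{theorem}

One case remains open. For $c\geq2$ we do not know whether tameness in
codimension one suffices for Theorem~\ref{thm:A}. It does suffice when $\PC(f)$
is a hyperplane arrangement (Proposition~\ref{prop:arr}). It does not suffice
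for Theorem~\ref{thm:B} (Example~\ref{ex:sym}).

The proofs count points in fibres. To compare the fibre over a point $x\in B$
with the fibre over the generic point of $B$, we join the two points by an arc
and thicken it to a formal surface that meets $D$ only along the arc. When $X$
is smooth and the multiplicity of $D$ does not jump at $x$, a generic normal
direction provides such a surface. Abhyankar's lemma then describes each
component of the pulled-back cover, and Grothendieck's connectedness theorem
shows that no two preimages of the arc collide over $x$.

\subsection{Relation to the literature}

The study of PCF endomorphisms of $\PP^2(\mathbb C)$ goes back to Forn\ae ss and
Sibony \cite{FS92}, and Jonsson \cite{Jon98} treated restrictions to invariant
curves. Gauthier, Hutz and Kaschner \cite{GHK} established descent for symmetric
products. Astorg \cite{Ast20} proved descent along the postcritical strata when
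all intersections of periodic postcritical components are smooth, and he
described those strata as intersections. Corollary~\ref{cor:astorg} gives a
description of that kind. It assumes that all postcritical components are
smooth, and it assumes nothing about their intersections.

The closest results are \cite{DLTW} and two papers of 2026 on complex dynamics.
Sun and Zhao \cite[Lemma~2.3.2]{SZ26} prove descent to invariant subvarieties of
$\PP^N(\mathbb C)$ of any codimension. Le \cite{Le26} gives another proof that
allows a normal ambient variety. The characteristic-zero case of
Theorem~\ref{thm:A} is therefore essentially known, and we do not claim it. Over
$\mathbb C$, the finiteness in Theorem~\ref{thm:C} could also be drawn from
Thom--Whitney theory. The exceptional set of Sun and Zhao is obtained from a
log resolution. Theorem~\ref{thm:B} replaces it by an explicit one, and our
proofs use no resolution of singularities.

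The authors of \cite{DLTW} announce a companion article on higher codimension
and positive characteristic. We have not seen it, and it may overlap with
Theorem~\ref{thm:A} and Example~\ref{ex:wild}.

\subsection{Conventions}

The field $k$ is perfect of characteristic $p\geq0$. Varieties are integral,
separated and of finite type over $k$, and subvarieties are closed. Points are
scheme-theoretic, and $\eta\spz x$ means that $x$ lies in the closure of $\eta$.
We write $\eta_B$ for the generic point of $B$, and
$\nu_B\colon\widetilde B\to B$ for the normalization. A \emph{cover} is a finite
surjective morphism of normal varieties, and $\deg_s$ denotes separable degree.
At a regular point $x$, the symbol $\ord_x$ denotes order of vanishing. If $h$
is a local equation of a divisor $D$, then $\mult_xD=\ord_xh$.

\subsection{Provenance}

The combination of purity with Abhyankar's lemma, and the reduction to a normal
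ambient variety, follow \cite{DLTW}. Pulling all iterates back to one smooth
model is also the method of \cite[\S2.3]{SZ26}.

That roots do not collide along an equimultiple locus of a discriminant is a
theorem of Zariski \cite{Zar75} in characteristic zero, used by McCallum
\cite{McC88}. Theorem~\ref{thm:bound-smooth} is a version for tame covers and
their reduced branch divisors. Over $\mathbb C$ it is close to the local
Lefschetz theorem of Hamm and L\^e \cite{HL73}. Fulton \cite{Ful80} combined a
connectedness theorem with Abhyankar's methods to study nodal curves.

Tameness at valuations is one of the notions compared by Kerz and Schmidt
\cite{KS10}. The use of $p$-th powers to control a Jacobian in
Theorem~\ref{thm:D} is in the tradition of Abhyankar and Kedlaya \cite{Ked05}.

This manuscript was written by an AI model. No computer algebra or proof
assistant was used.

\section{Fibres, branch loci and tameness}\label{sec:fibres}

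For a finite morphism $\pi\colon Y\to X$ and $x\in X$, let $n_\pi(x)$ be the
number of points in a geometric fibre over $x$.

An \emph{arc from $\eta$ to $x$} is a $k$-morphism
$\gamma\colon\Spec\Omega[[t]]\to X$, with $\Omega$ algebraically closed, that
sends the generic point to $\eta$ and the closed point to $x$. One exists
whenever $\eta\spz x$. If $\eta\neq x$, dominate the local ring of
$\overline{\{\eta\}}$ at $x$ by a discrete valuation ring, complete it, and apply
Cohen's structure theorem.

Let $\overline R$ be the integral closure of $\Omega[[t]]$ in an algebraic
closure of $\Omega((t))$. It is a valuation ring with residue field $\Omega$. A
\emph{lift} of $\gamma$ is a morphism $\Spec\overline R\to Y$ over $\gamma$.
Since $\pi$ is proper, $\gamma$ has exactly $n_\pi(\eta)$ lifts. Each lift has a
\emph{reduction}, which is a point of the geometric fibre over $x$.

\begin{lemma}[Specialization]\label{lem:spec}
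Let $\pi\colon Y\to X$ be a cover and let $\gamma$ be an arc from $\eta$ to $x$.
Every point of the geometric fibre over $x$ is the reduction of a lift. Hence
\[
n_\pi(x)\leq n_\pi(\eta)\leq\deg_s\pi,
\]
and $n_\pi(x)=n_\pi(\eta)$ if and only if distinct lifts have distinct
reductions.
\end{lemma}

\begin{proof}
Choose a cover $Z\to Y$ with $k(Z)/k(X)$ normal. As $X$ is normal,
$\Aut(k(Z)/k(X))$ acts transitively on each geometric fibre of $Z\to X$
\cite[Ch.~V, \S2, no.~3]{Bou}. The reductions of the lifts of $\gamma$ to $Z$
form a nonempty stable set, so they fill the fibre. Now project to $Y$. The
second inequality is the first one applied to $\eta_X\spz\eta$.
\end{proof}

\begin{definition}\label{def:branch}
Let $g\colon A\to B$ be a finite surjective morphism of varieties, with lift
$\widetilde g\colon\widetilde A\to\widetilde B$. A prime divisor
$E\subset\widetilde B$ is \emph{branched} if $n_{\widetilde g}(\eta_E)<\deg_sg$.
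The \emph{branch locus} $\Branch(g)$ is the union of the sets $\nu_B(E)$ with
$E$ branched.
\end{definition}

For separable $g$, the formula $\sum e_if_i=\deg g$ shows that $E$ is unbranched
exactly when $\widetilde g$ is \'etale over $\eta_E$. In characteristic zero we
thus recover the normalized branch locus of \cite[\S2]{DLTW}.

Any cover is a universal homeomorphism followed by a separable cover, its
\emph{separable part}. The two covers have the same function $n_\pi$ and the
same branch locus. In particular only finitely many divisors are branched.

\begin{lemma}[Towers]\label{lem:tower}
Let $\pi\colon Y\to X$ and $\rho\colon X\to S$ be finite surjective morphisms of
varieties.
\begin{enumerate}
\item $\Branch(\rho\pi)=\Branch(\rho)\cup\rho(\Branch(\pi))$.
\item Suppose that both maps are covers and that $\eta\spz x$ in $X$. If
$n_{\rho\pi}(\rho(x))=n_{\rho\pi}(\rho(\eta))$, then $n_\pi(x)=n_\pi(\eta)$.
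\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may pass to normalizations. For a prime divisor $E$ of $S$, the number
$n_{\rho\pi}(\eta_E)$ is a sum of $n_\rho(\eta_E)\leq\deg_s\rho$ terms. Each term
has the form $n_\pi(\eta_F)\leq\deg_s\pi$, and $F$ runs, with repetitions, over
the prime divisors above $E$. The sum is maximal if and only if neither $E$ nor
any such $F$ is branched.

(2) Let $\gamma$ be an arc from $\eta$ to $x$. Its lifts to $Y$ are among the
lifts of $\rho\gamma$ to $Y$, and those have distinct reductions.
\end{proof}

The next lemma converts information about fibres into information about
restrictions.

\begin{lemma}[Restriction]\label{lem:restrict}
Let $\pi\colon Y\to X$ be a cover, let $A\subseteq Y$ be a subvariety, and put
$B=\pi(A)$. Then
\[
\Branch(\pi|_A\colon A\to B)\subseteq\{x\in B:\ n_\pi(x)<n_\pi(\eta_B)\}.
\]
\end{lemma}

\begin{proof}
Let $E\subset\widetilde B$ be branched, and take an arc $\gamma$ in
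$\widetilde B$ from the generic point to $\eta_E$. Two distinct lifts of
$\gamma$ to $\widetilde A$ have the same reduction. Both send the generic point
to $\eta_{\widetilde A}$, where $\widetilde A\to Y$ induces an isomorphism of
residue fields. So they give distinct lifts of $\nu_B\gamma$ to $Y$ with the
same reduction. Thus $n_\pi(\nu_B(\eta_E))<n_\pi(\eta_B)$. By
Lemma~\ref{lem:spec} the inequality persists on all of $\nu_B(E)$.
\end{proof}

A finite field extension $L/K$ is \emph{tame} at a discrete valuation $v$ of $K$
if the wild inertia groups above $v$ in $\Aut(\overline K/K)$ fix every
$K$-embedding $L\to\overline K$. For separable $L/K$ this says that all
extensions of $v$ have ramification index not divisible by $p$ and separable
residue extension. We use the following standard facts
\cite[Ch.~II, \S\S7, 9]{Neu}.
\begin{itemize}
\item The wild inertia group over a finite extension $K'$ is the intersection of
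the one over $K$ with $\Aut(\overline K/K')$. Consequently tameness is
transitive in towers.
\item Tameness of a separable extension is preserved by base change to a larger
discretely valued field.
\item Wild inertia is trivial if $p=0$ and is a pro-$p$ group otherwise. So
$L/K$ is tame if $p=0$ or $p>[L:K]$.
\end{itemize}

\begin{definition}\label{def:tame}
A finite surjective morphism $Y\to X$ of varieties is \emph{tame in codimension
$c$} if $k(Y)/k(X)$ is tame at every divisorial valuation that has a centre of
codimension $c$ on $X$. It is \emph{tame} if this holds for all $c$.
\end{definition}

No condition is imposed on valuations without a centre on $X$. Extensions of
divisorial valuations are divisorial, and finite surjective morphisms preserve
the codimension of centres. Hence tameness in codimension $c$ is preserved by
composition and by normalization.

\section{Post-critically finite morphisms}

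\begin{definition}
For a finite surjective self-map $f$ of a variety $X$, put
\[
\PC(f)=\bigcup_{m\geq1}\Branch(f^m)=\bigcup_{i\geq0}f^i(\Branch(f)).
\]
We call $f$ \emph{PCF} if $\PC(f)$ is a finite union of prime divisors.
\end{definition}

The two unions agree by Lemma~\ref{lem:tower}(1), which also shows that the sets
$\Branch(f^m)$ increase with $m$. Therefore $\PC(f^s)=\PC(f)$ for all $s\geq1$.

A proper closed subset of $X$ contains only finitely many prime divisors. So $f$
is PCF if and only if $\PC(f)$ is not dense. Since
$\PC(f)=\nu_X(\PC(\widetilde f))$, the map $f$ is PCF if and only if
$\widetilde f$ is.

Following \cite[Definition~3.3]{DLTW}, we say that $f$ is \emph{PCF all the way
down} if it is PCF and its return maps on periodic prime divisors are again PCF
all the way down. In dimension zero the condition is empty.

The \emph{preimage tree} $T_x$ of $x\in X$ is the rooted tree whose $m$-th level
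is the fibre of $f^m$ over a geometric point $\bar x$ above $x$, with edges
given by $f$. Its isomorphism class depends only on $x$.

\section{Examples}

\begin{example}[Sharpness of Theorem~\ref{thm:B}]\label{ex:power}
Let $f=[x_0^d:\dots:x_N^d]$, where $d\geq2$ is not divisible by $p$. This map is
tame, and $D$ is the union of the $N+1$ coordinate hyperplanes. Let $B$ be a
coordinate subspace of codimension $c<N$. Then $\mult_BD=c$, and $f|_B$ is again
a power map. So $\PC(f|_B)$ consists of $N+1-c$ hyperplanes of $B$. Their union
is exactly the locus where the multiplicity of $D$ exceeds $c$.
\end{example}

\begin{example}[Failure for a wild divisor]\label{ex:wild}
Let $p>0$, and let $a\in k$ be transcendental over $\mathbb F_p$. Consider the
endomorphism
\[
f[x:y:w]=[x^{p+1}+y^{p+1}+aw^{p+1}:xy^p:w^{p+1}]
\]
of $\PP^2$. Its Jacobian determinant is $-y^{2p}w^p$, and the lines $y=0$ and
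$w=0$ are invariant. So $f$ is separable and PCF. On the line $y=0$ it restricts
to $x\mapsto x^{p+1}+a$, whose critical point $0$ has infinite orbit. Thus
\cite[Theorem~1.1]{DLTW} fails in every positive characteristic. Treating $a$ as
a coordinate gives a counterexample on $\AA^1\times\PP^2$ over $\mathbb F_p$.
\end{example}

\begin{example}[Theorem~\ref{thm:B} needs tameness beyond codimension one]
\label{ex:sym}
Let $p$ be odd. View $\PP^{2p}$ as the space of effective divisors of degree
$2p$ on $\PP^1$, and let $f$ be the map induced by $z\mapsto z^2$. The quotient
map $(\PP^1)^{2p}\to\PP^{2p}$ and coordinatewise squaring have inertia groups of
order at most two along divisors. So $f$ is tame in codimension one. It is PCF,
and $D$ consists of the discriminant and the hyperplanes $H_0$, $H_\infty$ of
divisors containing $0$ or $\infty$.

The divisors $p[a]+p[b]$ form an invariant plane $B$. The map $f|_B$ has four
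points in a general fibre, and three over a general point of the curve $a=b$. So
this curve lies in $\PC(f|_B)$.

However, the multiplicity of $D$ does not jump along this curve. A point of
$B\smallsetminus(H_0\cup H_\infty)$ is a monic polynomial $F$ of degree $2p$
with $F'=0$. For $\deg G<2p$ we have
\[
\operatorname{disc}(F+\epsilon G)
=\pm\,\epsilon^{2p}\prod_{(F+\epsilon G)(\alpha)=0}G'(\alpha),
\]
which equals $\pm\epsilon^{2p}$ for $G=z$. Hence $D$ has multiplicity exactly
$2p$ at every such point.
\end{example}

\section{The bounding theorems}\label{sec:bound}

We use three classical results. Let $\Omega$ be an algebraically closed field
containing $k$, and put $W=\Spec\Omega[[t,\lambda]]$.

\begin{theorem}[Zariski--Nagata purity, {\cite[Exp.~X, 3.1]{SGA1}}]
\label{thm:purity}
A separable cover $\pi\colon Y\to X$ is \'etale over every regular point of $X$
outside $\Branch(\pi)$.
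\end{theorem}

For an arbitrary cover it follows that $n_\pi=\deg_s\pi$ at all such points.

\begin{theorem}[Abhyankar's lemma, {\cite[Exp.~XIII, \S5]{SGA1}}]
\label{thm:abh}
Let $W'$ be an integral normal scheme, finite and surjective over $W$. Suppose
that it is \'etale over $\lambda\neq0$ and tame at $\ord_\lambda$. Then
$W'\cong\Spec\Omega[[t,\lambda^{1/e}]]$ over $W$, for some $e$ not divisible by
$p$.
\end{theorem}

\begin{theorem}[Grothendieck's connectedness theorem,
{\cite[Exp.~XIII, 2.1]{SGA2}}]\label{thm:conn}
Let $C$ be a complete Noetherian local domain of dimension $N+2$, and let
$h_1,\dots,h_N$ lie in its maximal ideal. Then the punctured spectrum of
$C/(h_1,\dots,h_N)$ is connected.
\end{theorem}

Both bounding theorems rest on the following local statement.

\begin{proposition}\label{prop:local}
Let $\pi\colon Y\to S$ be a separable cover of a smooth variety, and let
$\Gamma\colon W\to S$ be a dominant $k$-morphism. Assume that
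\begin{enumerate}
\item $\Gamma^{-1}(\Branch(\pi))\subseteq V(\lambda)$;
\item every field factor of $k(Y)\otimes_{k(S)}\Frac\Omega[[t,\lambda]]$ is tame
at $\ord_\lambda$.
\end{enumerate}
Let $\eta$ and $x$ be the images under $\Gamma$ of the points $(\lambda)$ and
$(t,\lambda)$. Then $n_\pi(x)=n_\pi(\eta)$.
\end{proposition}

\begin{proof}
The closed point of $W$ defines an $\Omega$-point $\bar x$ of $S$. The finite
$W$-scheme $Y\times_SW$ is a disjoint union of local schemes $Z_y$, indexed by
the $n_\pi(x)$ points $y\in Y_\Omega$ over $\bar x$. It has $n_\pi(\eta)$
geometric points over $(\lambda)$. So it suffices to show that each $Z=Z_y$ has
exactly one.

\emph{Step 1: connectedness.} Let $N=\dim S$, and write
$\widehat\cO_{S_\Omega,\bar x}=\Omega[[z_1,\dots,z_N]]$. The ring
$\widehat\cO_{Y_\Omega,y}$ is finite over this ring, so
\[
\cO(Z)=\widehat\cO_{Y_\Omega,y}[[t,\lambda]]\big/
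(\pi^*z_1-\Gamma^*z_1,\dots,\pi^*z_N-\Gamma^*z_N).
\]
Because $k$ is perfect, $Y_\Omega$ is normal. By excellence
$\widehat\cO_{Y_\Omega,y}$ is then a domain of dimension $N$. By Krull's height
theorem, every irreducible component $Z_j$ of $Z$ has dimension at least two,
and hence surjects onto $W$. By Theorem~\ref{thm:conn}, $Z\smallsetminus\{y\}$
is connected.

\emph{Step 2: the components.} By (1) and purity, $Z$ is \'etale over
$\lambda\neq0$. By (2) and Theorem~\ref{thm:abh}, the normalization of $Z_j$ is
$\Spec\Omega[[t,\lambda^{1/e_j}]]$. Therefore $Z_j$ has a single point $\zeta_j$
over $(\lambda)$, and its residue field is $\Omega((t))$.

\emph{Step 3: conclusion.} The scheme $Z$ is regular over $\lambda\neq0$, so
distinct components meet only over $V(\lambda)$. Apart from $y$, the only point
of $Z_j$ over $V(\lambda)$ is $\zeta_j$. Thus two components that meet in
$Z\smallsetminus\{y\}$ have the same point $\zeta_j$. By Step~1 all the
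$\zeta_j$ coincide.
\end{proof}

On a smooth affine variety with \'etale coordinates $z_1,\dots,z_N$, let
$\partial^{[I]}$ denote the Hasse derivatives. These are the Taylor
coefficients, so they equal $\partial^I/I!$ in characteristic zero. The residue
fields of all points are separable over the perfect field $k$. Hence, for a
nonzero function $a$ and any point $\xi$,
\begin{equation}\label{eq:ord}
\ord_\xi a=\min\{|I|:\ (\partial^{[I]}a)(\xi)\neq0\}.
\end{equation}
If $\xi$ is not the generic point, then $\ord_\xi$ is a divisorial valuation
with centre $\xi$.

\begin{theorem}[Bounding theorem, smooth case]\label{thm:bound-smooth}
Let $X$ be smooth, let $D$ be an effective divisor on $X$, and let $\eta\spz x$
be points with $\mult_xD=\mult_\eta D$. Let $\pi\colon Y\to X$ be a cover with
$\Branch(\pi)\subseteq D$ that is tame at $\ord_\eta$. Then
$n_\pi(x)=n_\pi(\eta)$.
\end{theorem}

\begin{proof}
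We may assume that $\pi$ is separable. Put $\mu=\mult_\eta D$. If $\mu=0$ the
claim follows from purity, so suppose that $\mu\geq1$. Shrink $X$ around $x$ so
that it is affine, has \'etale coordinates $z_1,\dots,z_N$, and $D=V(h)$.

Choose an arc $\gamma\colon\Spec\Omega_0[[t]]\to X$ from $\eta$ to $x$. Let
$\Omega$ be an algebraic closure of the rational function field
$\Omega_0(u_1,\dots,u_N)$. By Taylor's formula,
\[
\Gamma^*a=\sum_I\gamma^*(\partial^{[I]}a)\,u^I\lambda^{|I|}
\]
defines a morphism $\Gamma\colon W\to X$. In coordinates it is
$\gamma(t)+\lambda u$. It sends $(\lambda)$ to $\eta$ and $(t,\lambda)$ to $x$.

The monomials $u^I$ are linearly independent over $\Omega_0[[t]]$, and
$\gamma^*b\neq0$ exactly when $b(\eta)\neq0$. So \eqref{eq:ord} gives
$\ord_\lambda\Gamma^*a=\ord_\eta a$ for all $a\neq0$. Thus $\Gamma$ is dominant,
and hypothesis~(2) of Proposition~\ref{prop:local} holds by base change.

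In particular $\lambda^\mu$ divides $\Gamma^*h$. Since $\ord_xh=\mu$, some
$\partial^{[I]}h$ with $|I|=\mu$ is nonzero at $x$. The $u^I$ are independent
over $\Omega_0$, so the coefficient of $\lambda^\mu$ in $\Gamma^*h$ is nonzero
at $t=0$. Hence $\Gamma^*h$ is $\lambda^\mu$ times a unit. This gives
hypothesis~(1), and Proposition~\ref{prop:local} applies.
\end{proof}

\begin{theorem}[Bounding theorem, normal case]\label{thm:bound-normal}
Let $X$ be normal, let $D\subsetneq X$ be closed, and let $B\subseteq X$ be a
subvariety of codimension $c$. There is a dense open set $B^\circ\subseteq B$
with the following property. For every cover $\pi\colon Y\to X$ that is tame in
codimension $c$ and has $\Branch(\pi)\subseteq D$, the function $n_\pi$ is
constant on $B^\circ$.
\end{theorem}

\begin{proof}
For $c=0$ this is purity, so let $c\geq1$. Replace $X$ by an affine
neighbourhood of $\eta_B$. Choose a finite surjective map
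$\rho\colon X\to S=\AA^N$, and put
\[
D'=\Branch(\rho)\cup\rho(D),\qquad \eta'=\rho(\eta_B).
\]
Let $L$ be a finite normal extension of $k(S)$ containing $k(X)$, and let $w$ be
an extension of $\ord_{\eta'}$ to $L$.

\emph{Step 1: choice of $B^\circ$.} Blow up $S$ along $\rho(B)$ and normalize in
$L$. The valuation $w$ corresponds to a prime divisor $E$ on the resulting
variety, and $E$ dominates $\rho(B)$. Since $k$ is perfect, $\eta_E$ has a
smooth affine neighbourhood $P$ with \'etale coordinates $z_1,\dots,z_N$ in
which $E=V(z_N)$. Write $q\colon P\to S$ for the natural map. After shrinking
$P$ we have $q^{-1}(D')\subseteq E$.

The set $q(E)$ contains a dense open subset of $\rho(B)$. Let $B^\circ$ be its
preimage in $B$. None of these choices involves $\pi$.

\emph{Step 2: tameness over $L$.} Let $\pi$ be as in the statement. Extend $w$
to a valuation $\bar w$ of $\overline L$, and let $\tau$ lie in the wild inertia
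group of $\bar w$ over $L$. We claim that $\tau\sigma=\sigma$ for every
$k(S)$-embedding $\sigma\colon k(Y)\to\overline L$.

Indeed, $\sigma(k(X))\subseteq L$ because $L$ is normal. The valuation $v$ that
$\bar w\circ\sigma$ induces on $k(X)$ extends $\ord_{\eta'}$. So it is
divisorial, and its centre on $X$ lies over $\eta'$ and has codimension $c$.
Regard $\overline L$ as an algebraic closure of $k(X)$ through $\sigma$. Then
$\tau$ lies in a wild inertia group above $v$, and the claim follows from the
tameness of $\pi$. Hence the separable part of $\rho\pi$ becomes tame at $w$
after base change to $L$.

\emph{Step 3: conclusion.} Let $x\in B^\circ$. Choose $e\in E$ with
$q(e)=\rho(x)$, and an arc $\gamma$ in $E$ from $\eta_E$ to $e$. Define
$\Gamma\colon W\to P$ by
\[
\Gamma^*a=\sum_{j\geq0}\gamma^*(\partial_{z_N}^{[j]}a)\,\lambda^j .
\]
Then $\Gamma^*z_N=\lambda$, and $\Gamma$ sends $(\lambda)$ to $\eta_E$. So
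$\Gamma$ is dominant and $\ord_\lambda$ restricts to $\ord_E$.

By Lemma~\ref{lem:tower}(1), $\Branch(\rho\pi)\subseteq D'$. Together with
Steps~1 and~2, this shows that Proposition~\ref{prop:local} applies to $q\Gamma$
and the separable part of $\rho\pi$. It gives
$n_{\rho\pi}(\rho(x))=n_{\rho\pi}(\eta')$. By Lemma~\ref{lem:tower}(2),
$n_\pi(x)=n_\pi(\eta_B)$.
\end{proof}

\section{Invariant subvarieties of normal varieties}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $g=f^s|_B$ and $\mu=\mult_BD$. If $B=X$ then $\mu=0$ and the assertions are
immediate, so assume that $B\neq X$. Each $f^{sm}$ is a cover that is branched
inside $D$ and tame at $\ord_{\eta_B}$.

Let $x\in B$ satisfy $\mult_xD=\mu$. Theorem~\ref{thm:bound-smooth} gives
$n_{f^{sm}}(x)=n_{f^{sm}}(\eta_B)$. So $x\notin\Branch(g^m)$ for every $m$, by
Lemma~\ref{lem:restrict}. By \eqref{eq:ord}, the remaining points of $B$ have
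multiplicity greater than $\mu$ and form a proper closed subset. This proves the
inclusion, and it shows that $g$ is PCF.

Now let $X=\PP^N$, and let $H$ be a form of degree $\deg D$ defining $D$. Apply
\eqref{eq:ord} on the affine cone. Some $\partial^{[I]}H$ with $|I|=\mu$ does
not vanish identically on $B$, and it vanishes wherever the multiplicity of $D$
exceeds $\mu$. It is a form of degree $\deg D-\mu$. The degree bound follows
from B\'ezout's theorem.
\end{proof}

\begin{corollary}\label{cor:astorg}
In Theorem~\ref{thm:B}, suppose that the irreducible components $D_j$ of $D$ are
smooth. Then every component of $\PC(f^s|_B)$ is a component of $B\cap D_j$ for
some $D_j$ that does not contain $B$.
\end{corollary}

\begin{proof}
Here $\mult_xD$ is the number of components of $D$ through $x$. So a component
of $\PC(f^s|_B)$ lies in some $D_j\not\supseteq B$. It has codimension one in
$B$, so it is a component of $B\cap D_j$.
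\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\emph{(1) implies (3).} Put $X_0=X$. Let $X_{i+1}$ be the set of points of $X_i$
that have no neighbourhood in $X_i$ on which all the functions $n_{f^m}$ are
constant. This set is closed. Apply Theorem~\ref{thm:bound-normal}, with
$D=\PC(f)$, to each irreducible component of $X_i$. It shows that $X_{i+1}$ is
nowhere dense in $X_i$. Hence $X_{N+1}=\emptyset$.

We prove invariance by induction on $i$. Assume that $f(X_i)\subseteq X_i$, and
let $x\in X_i$ satisfy $f(x)\notin X_{i+1}$. Choose an open neighbourhood $O$ of
$f(x)$ in $X_i$ on which all $n_{f^m}$ are constant, and put
$O'=X_i\cap f^{-1}(O)$. If $\xi\spz\xi'$ in $O'$, then $n_{f^{m+1}}$ takes the
same value at $f(\xi)$ and at $f(\xi')$. Lemma~\ref{lem:tower}(2), with
$\rho=f$ and $\pi=f^m$, gives $n_{f^m}(\xi)=n_{f^m}(\xi')$. So every $n_{f^m}$
is constant on the connected components of $O'$, and $x\notin X_{i+1}$. This
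proves $f(X_{i+1})\subseteq X_{i+1}$.

\emph{(3) implies (2).} The sets $X_i\smallsetminus X_{i+1}$ have finitely many
irreducible components in all. Let $x$ lie on one of them, with generic point
$\eta$, and choose an arc from $\eta$ to $x$. By Lemma~\ref{lem:spec}, reduction
of lifts is a bijection from the $m$-th level of $T_\eta$ to the $m$-th level of
$T_x$. These bijections commute with $f$, so $T_x\cong T_\eta$.

\emph{(2) implies (1).} Suppose that $f$ is not PCF. For infinitely many $m$
there is a prime divisor $E\subseteq\Branch(f^m)$ that is not contained in
$\Branch(f^{m-1})$. Choose a closed point $x\in E$ that is regular on $X$ and
lies outside $\Branch(f^{m-1})$. By purity and Lemma~\ref{lem:spec}, $m$ is the
least integer such that the $m$-th level of $T_x$ has fewer than $(\deg_sf)^m$
vertices. Different values of $m$ give non-isomorphic trees.

For the last assertion, every $n_{f^{sm}}$ is constant on the irreducible set
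$B\smallsetminus X_{i+1}$. Now apply Lemma~\ref{lem:restrict}.
\end{proof}

\section{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $B=f^r(A)$ and $g=f^s|_B$. The subvariety $B$ has codimension $c$. The lift
$\widetilde f$ is PCF and tame in codimension $c$.

The subvarieties of $\widetilde X$ that map onto $B$ form a nonempty finite set,
which $\widetilde f^s$ maps to itself. So one of them, say $B'$, satisfies
$\widetilde f^{sj}(B')=B'$ for some $j\geq1$. Put $h=\widetilde f^{sj}|_{B'}$.
By Theorem~\ref{thm:bound-normal} and Lemma~\ref{lem:restrict}, there is a
closed set $\Sigma\subsetneq B'$ containing $\Branch(h^m)$ for all $m$.

The map $\rho=\nu_X|_{B'}\colon B'\to B$ is finite and surjective, and
$g^{jm}\rho=\rho h^m$. By Lemma~\ref{lem:tower}(1),
\[
\Branch(g^{jm})\subseteq\Branch(g^{jm}\rho)=\Branch(\rho h^m)
\subseteq\Branch(\rho)\cup\rho(\Sigma).
\]
The right-hand side is a proper closed subset of $B$ that does not depend on
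$m$. So $\PC(g)=\PC(g^j)$ is not dense.
\end{proof}

\begin{corollary}
Every tame finite surjective PCF self-map of a variety over a perfect field is
PCF all the way down. In particular this holds for PCF endomorphisms of $\PP^N$
given by forms of degree $d$ when $p>d^N$.
\end{corollary}

\begin{proof}
Every map that occurs in the recursive definition is the restriction of an
iterate of $f$ to a periodic subvariety of $X$. So Theorem~\ref{thm:A} applies
to it directly.
\end{proof}

Global finiteness of $f$ is not essential. Let $f$ be a dominant rational
self-map of a variety $X$. Let $\pi_m\colon Y_m\to X$ be the normalization of
$X$ in the finite field extension $(f^m)^*\colon k(X)\to k(X)$. Call $f$
\emph{PCF} if $\bigcup_m\Branch(\pi_m)$ is not dense. For finite $f$ this is the
earlier definition.

\begin{proposition}
Let $p=0$, and let $f$ be a dominant rational PCF self-map of a normal variety
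$X$. Let $B$ be a subvariety such that $f$ is defined and quasi-finite at
$\eta_B$ and $f(\eta_B)=\eta_B$. Then $f|_B$ is PCF.
\end{proposition}

\begin{proof}
The iterate $f^m$ is defined and quasi-finite on a neighbourhood $O$ of
$\eta_B$. It factors through a birational quasi-finite morphism $O\to Y_m$,
which is an open immersion by Zariski's main theorem. Let $A_m\subseteq Y_m$ be
the closure of the image of $\eta_B$. The finite map $A_m\to B$ induces the
field extension $((f|_B)^m)^*$. By Theorem~\ref{thm:bound-normal} and
Lemma~\ref{lem:restrict}, its branch locus avoids a dense open subset of $B$
that does not depend on $m$.
\end{proof}

Quasi-finiteness at $\eta_B$ cannot be omitted. For any polynomial $g$, the map
$(x,y,z)\mapsto(g(x)+y,xz,z)$ is birational, hence PCF, and it restricts to $g$
on the $x$-axis.

\section{Wild ramification}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
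Write $g=[g_0:\dots:g_n]$ in the variables $x=(x_0,\dots,x_n)$, and introduce
new variables $y=(y_0,\dots,y_n)$.

\emph{Case 1: $p$ does not divide $d$.} Then $d>p$. Let
$J\subseteq\{0,\dots,n\}$. The forms $g_i$ with $i\in J$ cut out a subset of
$\PP^n$ of dimension $n-|J|$, and $n+1-|J|$ general hyperplanes have no common
point on it. So we can choose linear forms $\ell_0,\dots,\ell_n$ in $x$ such
that, for every $J$, the forms $g_i$ ($i\in J$) and $\ell_i$ ($i\notin J$) have
no common zero in $\PP^n$. Taking $J=\emptyset$ shows that the coefficient
matrix $\Lambda$ of the $\ell_i$ is invertible. Define $f=[F:G]$ on $\PP^{2n+1}$
by
\[
F_i=g_i(x)+y_i^d,\qquad G_i=\ell_i(x)^{d-p}\,y_i^p\qquad(0\leq i\leq n).
\]

Suppose that all these forms vanish at $(x,y)$, and put $J=\{i:y_i=0\}$. Then
$g_i(x)=0$ for $i\in J$, and $\ell_i(x)=0$ for $i\notin J$. So $x=0$, and then
$y=0$. Thus $f$ is a finite morphism.

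We have $\partial G/\partial y=0$, together with
\[
\partial F/\partial y=\diag(d\,y_i^{d-1}),\qquad
\partial G/\partial x=\diag(d\,\ell_i^{d-p-1}y_i^p)\,\Lambda .
\]
So the Jacobian determinant does not involve $g$. It is a nonzero constant times
\[
\prod_{i=0}^n y_i^{d+p-1}\,\ell_i^{d-p-1}.
\]
Hence $f$ is separable, and it is \'etale outside the hyperplanes $y_i=0$ and
$\ell_i=0$. For each $i$, both of these hyperplanes map into $y_i=0$. Therefore
$\PC(f)\subseteq V(y_0\cdots y_n)$. On the subspace $y=0$ the map $f$ equals
$g$.

\emph{Case 2: $p$ divides $d$.} Add one more variable $w$, and define
$f=[F:G:w^d]$ on $\PP^{2n+2}$ by
\[
F_i=g_i(x)+y_iw^{d-1},\qquad G_i=y_i^d+x_iw^{d-1}.
\]
At a common zero we find successively $w=0$, $y=0$ and $x=0$. So $f$ is a finite
morphism. The hyperplane $w=0$ is its own preimage. On the chart $w=1$ the
Jacobian matrix is
\[
\begin{pmatrix}Dg&I\\ I&0\end{pmatrix},
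\]
which is everywhere invertible. Thus $f$ is separable and
$\PC(f)\subseteq V(w)$. On the subspace $y=0$, $w=0$ the map $f$ equals $g$.
\end{proof}

\begin{corollary}
Let $k$ be algebraically closed of characteristic $p>0$. Let $g$ be an
endomorphism of a projective variety $B$ of positive dimension, with
$g^*\mathcal L\cong\mathcal L^{\otimes d}$ for an ample line bundle $\mathcal L$
and some $d\geq2$. Whenever $d^m\geq p$, the iterate $g^m$ is the restriction of
a separable PCF endomorphism of a projective space containing $B$.
\end{corollary}

\begin{proof}
By Fakhruddin's theorem \cite[Corollary~2.2]{Fak03}, a power of $\mathcal L$
gives an embedding $B\subseteq\PP^n$ such that $g$ extends to an endomorphism of
$\PP^n$. The extension is given by forms of degree $d$. Apply
Theorem~\ref{thm:D} to its $m$-th iterate.
\end{proof}

The counterexamples in Example~\ref{ex:wild} and Theorem~\ref{thm:D} are wild
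along a divisor. As stated in the introduction, we do not know whether a
counterexample to descent can be tame in codimension one. It cannot if the
postcritical divisor is a hyperplane arrangement, as it is for the complex maps
constructed by Koch \cite{Koc13}.

\begin{proposition}\label{prop:arr}
Let $f$ be a PCF endomorphism of $\PP^N$ that is tame in codimension one, and
suppose that $D=\PC(f)$ is a union of hyperplanes. Then the conclusions of
Theorems~\ref{thm:A} and~\ref{thm:B} hold for preperiodic subvarieties of every
codimension.
\end{proposition}

\begin{proof}
Let $\pi\colon Y\to\PP^N$ be a separable cover that is tame in codimension one
and branched inside $D$. Let $\eta\spz x$ lie on the same components of $D$. By
the proof of Theorem~\ref{thm:B}, it suffices to show that
$n_\pi(x)=n_\pi(\eta)$.

Choose an affine neighbourhood $O$ of $x$, inside a standard chart, that misses
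the other components of $D$. Choose affine coordinates $(a,b)$ on the chart such
that the components through $x$ are defined by linear forms in $b$ and have
intersection $b=0$. Translation $a\mapsto a+\tau$ defines a homomorphism
$\Phi\colon\cO(O)\to\cO(O)[[\tau]]$. By separability it extends uniquely to a
homomorphism $k(Y)\to k(Y)[[\tau]]$ that is the identity modulo $\tau$.
Uniqueness shows that the extension still satisfies the group law of
translations.

Let $E$ be a prime divisor of $\pi^{-1}(O)$. Write $\cO_E$ and $\cO_{\pi(E)}$
for the local rings at the generic points. By tameness, their strict
henselizations either coincide or satisfy
$\cO_E^{\mathrm{sh}}=\cO_{\pi(E)}^{\mathrm{sh}}[h^{1/e}]$, where $h$ is a linear
form in $b$ and $p\nmid e$. The map $\Phi$ extends to
$\cO_{\pi(E)}^{\mathrm{sh}}$. As it fixes $h$, it extends further by fixing
$h^{1/e}$. By uniqueness, $\Phi(\cO_E)\subseteq\cO_E[[\tau]]$. Since $Y$ is
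normal, it follows that $\Phi(C)\subseteq C[[\tau]]$ for $C=\cO(\pi^{-1}(O))$.

Now take an arc $\gamma$ from $\eta$ to $x$. Its lifts are defined over a
complete discrete valuation ring $R'$ that is finite over $\Omega[[t]]$.
Substitute for $\tau$ a vector with entries in the maximal ideal of $R'$. This
gives a bijection of the $R'$-points of $\pi^{-1}(O)$ that preserves reductions
and covers the corresponding translation. Because $\gamma$ lies in $b=0$, one
such translation carries it to a constant arc. The lifts of a constant arc are
constant, so they are determined by their reductions. The same is therefore true
of the lifts of $\gamma$, and Lemma~\ref{lem:spec} finishes the proof.
\end{proof}

\end{document}
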